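\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{The fourth power moment of $\Delta(x+U)-\Delta(x)$\\
beyond the exponent $3/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta(x)$ be the error term in the Dirichlet divisor problem. We obtain an asymptotic formula, with a power saving, for the fourth moment of $\Delta(x+U)-\Delta(x)$ over $[T,2T]$ when $T^{4/11+\eps}\le U\ll T^{1/2}$. Such a formula was known for $U\gg T^{3/7+\eps}$, and the upper bound conjectured by Jutila for $U\gg T^{3/8}$. Shorter ranges of integration and the error term $E(t)$ in the mean square of the zeta function are also treated.
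\end{abstract}

\section{Introduction}

Write $d(n)$ for the number of divisors of $n$, $\gamma$ for Euler's constant, and
\begin{align*}
\Delta(x)&=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),\\
E(t)&=\int_0^t|\zeta(\tfrac12+iu)|^2du-t\Big(\log\frac{t}{2\pi}+2\gamma-1\Big).
\end{align*}
Throughout, $\theta\le 1/3$ is any number for which
\begin{equation}\label{theta}
\Delta(x)\ll x^{\theta+\eps}.
\end{equation}
By Huxley \cite{Hu2} one may take $\theta=131/416$, and $\theta=1/4$ is expected.

The mean square of $\Delta(x+U)-\Delta(x)$ over $[T,T+H]$ was evaluated by Jutila \cite{J2}. For $1\le U\ll T^{1/2}\ll H\le T$ his formula may be written
\[
\int_T^{T+H}(\Delta(x+U)-\Delta(x))^2dx=\int_T^{T+H}\sigma^2(x)\,dx+O(T^{1+\eps}+HU^{1/2}T^\eps),
\]
where
\begin{equation}\label{sigma}
\sigma^2(x)=\frac{x^{1/2}}{\pi^2}\sum_{n=1}^\infty\frac{d^2(n)}{n^{3/2}}\sin^2\frac{\pi U\sqrt n}{\sqrt x}.
\end{equation}
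For the fourth power he conjectured that
\begin{equation}\label{conj}
\int_T^{2T}(\Delta(x+U)-\Delta(x))^4dx\ll T^{1+\eps}U^2\qquad(1\le U\ll T^{1/2}),
\end{equation}
and likewise for $E(t)$. Ivi\'c \cite[Theorem 4]{I2} proved both conjectures for $U\gg T^{3/8}$. Tanigawa and Zhai \cite{TZ} obtained asymptotic formulas over $[T,T+H]$ under the conditions
\begin{equation}\label{old}
T^{3/7}\ll U\ll T^{1/2},\qquad H\le T,\qquad H^8U^{21}\gg T^{17},
\end{equation}
with $H\gg T^{205/227}$ in the case of $E(t)$. They regarded $3/8$ and $3/7$ as the limits of the available methods. When $T/U^2$ tends to infinity more slowly than any power of $T$, Lester and Yesha \cite{LY} showed that the divisor sums have a Gaussian distribution.

The two exponents come from different obstacles. The exponent $3/7$ marks the end of the range in which a small value of $\sqrt{n_1}\pm\sqrt{n_2}\pm\sqrt{n_3}\pm\sqrt{n_4}$ must be zero. Beyond it, the bound of Robert and Sargos \cite{RS} for the near solutions is as large as the main term. The exponent $3/8$ is the point where the classical large value estimates for $\sum a_ne(t\sqrt n)$ meet. These estimates were recently improved by de Faveri and Pandey \cite{FP} in their work on the sixth moment of $\zeta(s)$.

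In this paper we pass both obstacles. In Section 4 we take the method of \cite{FP} further by using an average over the dual variable. In Section 5 we save a power in the number of near solutions.

\medskip
\noindent{\bf Notation.} $\eps$ is an arbitrarily small positive number, not always the same. We put $e(x)=e^{2\pi ix}$ and $\hat f(\xi)=\int f(x)e(-x\xi)dx$. The symbols $\ll$, $\asymp$ have their usual meaning, and implied constants may depend on $\eps$ and on the fixed parameters $\delta,\eta$. A set is $1$-spaced if its points are at least $1$ apart.

\section{Main results}

\begin{thm}\label{T1}
Let $\delta>0$ be fixed, and suppose that
\begin{equation}\label{hyp}
1\le U\ll T^{1/2},\quad H\le T,\quad H^3U^{11}\ge T^{7+\delta},\quad HU^2\ge T^{1+2\theta+\delta}.
\end{equation}
Then, for some $c=c(\delta)>0$,
\begin{align}\label{main1}
&\int_T^{T+H}(\Delta(x+U)-\Delta(x))^4dx\\
&\quad=\frac{3}{2\pi^4}\sum_{\sqrt{n_1}+\sqrt{n_2}=\sqrt{n_3}+\sqrt{n_4}}
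\frac{d(n_1)\cdots d(n_4)}{(n_1\cdots n_4)^{3/4}}
\int_T^{T+H}x\prod_{j=1}^4\sin\frac{\pi U\sqrt{n_j}}{\sqrt x}\,dx\nonumber\\
&\qquad+O(HU^2T^{-c})\nonumber
\end{align}
and
\begin{align}\label{main2}
&\int_T^{T+H}(\Delta(x+U)-\Delta(x))^4dx\\
&\quad=3\int_T^{T+H}\sigma^4(x)\,dx+O\big(HU^2T^{-c}+HU^2(T/U^2)^{-1/2+\eps}\big).\nonumber
\end{align}
\end{thm}

\noindent{\bf Remark 1.} For $H=T$ the range is $T^{4/11+\eps}\le U\ll T^{1/2}$, and $4/11<3/8<3/7$. For small $\delta$ the region \eqref{hyp} contains \eqref{old}. When $U\asymp T^{1/2}$ it allows $H\ge T^{131/208+\eps}$, whereas \eqref{old} requires $H\gg T^{13/16}$.

\begin{cor}\label{C1}
If \eqref{hyp} holds and $U=o(T^{1/2})$, then
\[
\int_T^{T+H}(\Delta(x+U)-\Delta(x))^4dx=\Big(\frac3{\pi^4}+o(1)\Big)HU^2\log^6\frac{T}{U^2}.
\]
\end{cor}

\begin{thm}\label{T2}
For $1\le U\ll T^{1/2}\ll H\le T$ we have
\[
\int_T^{T+H}(\Delta(x+U)-\Delta(x))^4dx\ll T^\eps\big(HU^2+T^{14/11}H^{5/11}+T^{1+2\theta}\big).
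\]
In particular, Jutila's conjecture \eqref{conj} is true for $T^{4/11}\ll U\ll T^{1/2}$.
\end{thm}

\begin{thm}\label{T3}
Let $\delta>0$ be fixed, $1\le U\ll T^{1/2}$, $H\le T$ and $HU^2\ge T^{7/4+\delta}$. Then, for some $c=c(\delta)>0$,
\begin{align*}
&\int_T^{T+H}(E(t+U)-E(t))^4dt\\
&\quad=\frac{12}{\pi}\sum_{\sqrt{n_1}+\sqrt{n_2}=\sqrt{n_3}+\sqrt{n_4}}
\frac{d(n_1)\cdots d(n_4)}{(n_1\cdots n_4)^{3/4}}
\int_T^{T+H}t\prod_{j=1}^4\sin\frac{U\sqrt{\pi n_j}}{\sqrt{2t}}\,dt\\
&\qquad+O(HU^2T^{-c}).
\end{align*}
\end{thm}

\noindent{\bf Remark 2.} For $H=T$, Theorem \ref{T3} replaces the exponent $3/7$ of \cite{TZ} by $3/8$. We do not reach $4/11$ for $E(t)$, and we do not prove \eqref{conj} below $T^{4/11}$. Our constant $c(\delta)$ is effective but very small.

\section{Some preliminary lemmas}

\begin{lem}\label{vor}
For $1\ll N\ll x$,
\[
\Delta(x)=\frac{x^{1/4}}{\pi\sqrt2}\sum_{n\le N}\frac{d(n)}{n^{3/4}}\cos\Big(4\pi\sqrt{nx}-\frac\pi4\Big)+O(x^{1/2+\eps}N^{-1/2}).
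\]
\end{lem}

\begin{proof}
See \cite[(3.17)]{I1}.
\end{proof}

\begin{lem}\label{alg}
Let $e_j=\pm1$, $1\le n_j\le M$ and $\alpha=\sum_{j=1}^4e_j\sqrt{n_j}$. If $\alpha\ne0$, then $|\alpha|\gg M^{-7/2}$. If $\alpha=0$, then either the terms cancel in pairs, or $n_j=qm_j^2$ with $q$ square-free and $\sum e_jm_j=0$.
\end{lem}

\begin{proof}
The algebraic integer $\alpha^2$ has degree at most $8$ and its conjugates are $O(M)$, so the first claim follows on taking its norm. The second follows from the linear independence of the square roots of square-free integers \cite{Be}.
\end{proof}

\begin{lem}\label{RS}
Let $a\in\{1/2,-1\}$, let $C>1$ be fixed and $|a_n|\le1$. For an interval $I$ of length $Y$,
\begin{equation}\label{RS1}
\int_I\Big|\sum_{N\le n\le CN}a_ne\big(t(n/N)^a\big)\Big|^4dt\ll N^\eps(YN^2+N^4).
\end{equation}
For any signs $e_j$, the inequality $|\sum e_j\sqrt{n_j}|\le M^{1/2}/Y$ has $O(M^\eps(M^2+M^4/Y))$ solutions with all $n_j\le M$. The equation $\sum e_j\sqrt{n_j}=0$ has $O(\prod N_j^{1/2+\eps})$ solutions with $n_j\asymp N_j$.
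\end{lem}

\begin{proof}
The bound \eqref{RS1} is the mean value form of \cite[Theorem 2]{RS}. The other statements follow from it by the Fej\'er kernel, dyadic decomposition and H\"older's inequality.
\end{proof}

\begin{lem}\label{DLS}
Let $(x_i)$, $(y_j)$ be finite families of real numbers. For an interval $I$ of length $\asymp Y$,
\begin{equation}\label{MV}
\int_I\Big|\sum_ia_ie(x_iy)\Big|^2dy\ll Y\sum_{|x_i-x_{i'}|\le1/Y}|a_ia_{i'}|.
\end{equation}
The reverse inequality holds if all $a_i\ge0$ and $I$ is centred at $0$. If $|x_i|\le X$ and $|y_j|\le Y$, then
\begin{equation}\label{BI}
\Big|\sum_{i,j}a_ib_je(x_iy_j)\Big|^2\ll(1+XY)\sum_{|x_i-x_{i'}|\le1/Y}|a_ia_{i'}|\sum_{|y_j-y_{j'}|\le1/X}|b_jb_{j'}|.
\end{equation}
\end{lem}

\begin{proof}
The first two statements are standard consequences of the Fej\'er kernel. The last is the double large sieve \cite[Lemma 2.4]{BI}.
\end{proof}

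\begin{lem}\label{Hux}
Let $|b_n|\le1$, $X\ge1$ and $\beta>0$. The set of $|u|\le X$ with $|\sum_{n\le M}b_nn^{-iu}|\ge\beta M$ has measure $\ll(MX)^\eps(\beta^{-2}+XM^{-2}\beta^{-6})$.
\end{lem}

\begin{proof}
This is Huxley's large values theorem \cite{Hu1}.
\end{proof}

\section{Estimates of sums with square-root phases}

In this section $A\lesssim B$ means $A\ll N^\eps B$, and
\[
S(t)=\sum_{N\le n\le4N}a_ne(t\phi_n),\qquad\phi_n=(n/N)^{1/2},\qquad|a_n|\le1.
\]

\begin{prop}\label{P1}
For an interval $I$ of length $Y\gg1$,
\[
\int_I|S(t)|^4dt\lesssim YN^2+Y^{1/2}N^{16/5}+N^2\max_{t\in I}|S(t)|^2.
\]
\end{prop}

By \eqref{RS1} we may assume that $N$ is large and $Y\le N^{8/5}$. For $\lambda\ge1$, a finite $1$-spaced set $W$ is said to have \emph{level} $\lambda$ if $|S(t)|^2\ge\lambda N$ on $W$. We write $R=\#W$ and $\widehat W(\xi)=\sum_{t\in W}e(t\xi)$. A translation of $W$ can be absorbed in the $a_n$. In Lemmas \ref{classical} and \ref{energy}--\ref{dilate}, $W\subset[0,Y]$ is a non-empty set of level $\lambda$.

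The scheme of duality, Poisson summation and additive energy is that of de Faveri and Pandey \cite{FP}, who adapted an energy argument of Guth and Maynard \cite{GM}. Lemmas \ref{spacing} and \ref{energy} extend their spacing and energy bounds, for the unperturbed phase, from $Y\le N^{4/3}$ to $Y\le N^{3/2}$. Lemma \ref{high} uses Jutila's device \cite{J1} of raising the kernel to a power. The main new step is Lemma \ref{dilate}.

\subsection{The kernel}

Fix a smooth $\psi\ge0$, supported in $[3/4,3]$ and equal to $1$ on $[1,2]$. By Poisson summation,
\[
K(\tau):=\sum_n\frac{\psi(\phi_n)}{2\phi_n}e(\tau\phi_n)=N\sum_{\ell\in\mathbb Z}k_\ell(\tau),\qquad
k_\ell(\tau)=\int\psi(\phi)e(\tau\phi-\ell N\phi^2)d\phi.
\]
We have $k_{-\ell}(\tau)=\overline{k_\ell(-\tau)}$, and for $\ell\ge1$
\begin{equation}\label{chirp}
k_\ell(\tau)=\frac{e(-1/8)}{\sqrt{2N\ell}}\int\hat\psi(y)\,e\Big(\frac{(\tau+y)^2}{4N\ell}\Big)dy.
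\end{equation}
For $\ell\ne0$, integration by parts gives $k_\ell(\tau)\ll(N|\ell|)^{-10}$ unless $1\le\tau/(N\ell)\le7$. Put $K_1=K-Nk_0$ and $c_t=\overline{S(t)}/|S(t)|$. Cauchy's inequality in $n$, applied to $\sum_{t\in W}c_tS(t)$, gives $R^2\lambda\ll\sum_{t,t'}c_t\overline{c_{t'}}K(t-t')$. The term $\ell=0$ contributes $O(RN)$. Hence either $R\ll N/\lambda$ or
\begin{equation}\label{dual}
R^2\lambda\ll\Big|\sum_{t,t'\in W}c_t\overline{c_{t'}}K_1(t-t')\Big|.
\end{equation}
We first recover the classical bounds.

\begin{lem}\label{classical}
$R\ll N/\lambda+Y\min(\lambda^{-1},N\lambda^{-3})$.
\end{lem}

\begin{proof}
By \eqref{MV} each $\ell$ contributes $O(RN)$ to \eqref{dual}, and only $|\ell|\le Y/N$ matter. So $R\ll(N+Y)/\lambda$, which suffices if $\lambda\ll1$. Also $K_1(\tau)\ll1+|\tau|^{1/2}$ by \eqref{chirp}. For large $\lambda$, therefore, \eqref{dual} is impossible for a set of diameter at most a small multiple of $\lambda^2$. Subdividing $[0,Y]$ gives $R\ll(N/\lambda)(1+Y/\lambda^2)$.
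\end{proof}

\subsection{Differences of the points of $W$}

\begin{lem}\label{spacing}
Let $N\le Y\le N^2$. The number of pairs $m\ne n$ in $[N,4N]$ with $|\phi_m-\phi_n-\xi|\le1/Y$ is $\lesssim N^2/Y+\min(N|\xi|,N^{1/2})$.
\end{lem}

\begin{proof}
We may suppose $0\le\xi\le2$. Put $J=N\xi$, $V=Y/N$ and $j=m-n$. Then $0<|j|\ll J+1$, and each $j$ admits $O(1+N/(V|j|))$ values of $n$. This gives the bound $N/V+J$. We may now assume $J\ge C\max(N/V,N^{1/2})$ with $C$ large, so that $j\asymp J$ and each $j$ admits $O(1)$ values of $n$.

Put $\alpha=N/J^2$ and $D=VJ/N$. Since $\sqrt m-\sqrt n=\alpha^{-1/2}(1+O(1/(VJ)))$,
\[
2(m+n)=(\sqrt m+\sqrt n)^2+(\sqrt m-\sqrt n)^2=\alpha j^2+\alpha^{-1}+O(1/D).
\]
Thus $\alpha j^2+\alpha^{-1}$ is within $O(1/D)$ of an integer. The number of such $j$ is $\ll J/D+D^{-1}\sum_{h\le D}|\sum_{j\ll J}e(h\alpha j^2)|$. By Weyl differencing and the divisor bound,
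\begin{align*}
\sum_{h\le D}\Big|\sum_{j\ll J}e(h\alpha j^2)\Big|^2
&\lesssim DJ+\sum_{1\le k\ll DJ}\min\big(J,\operatorname{dist}(k\alpha,\mathbb Z)^{-1}\big)\\
&\lesssim DJ+(DJ\alpha+1)(J+\alpha^{-1})\ll VJ.
\end{align*}
The count is therefore $\lesssim J/D+(VJ/D)^{1/2}=N/V+N^{1/2}$.
\end{proof}

Put
\[
G(s)=|S(s)|^2+|S'(s)|^2=\sum_{m,n}b_{m,n}e(s(\phi_m-\phi_n)),\qquad b_{m,n}\ll1.
\]
By Sobolev's inequality $\lambda N\ll\int_{t-1}^{t+1}G(s)ds$ for $t\in W$. Define
\[
\varrho(\tau)=\#\{(t,t')\in W^2:|t-t'-\tau|\le1\},\qquad\mathcal E=\int\varrho(\tau)^2d\tau.
\]

\begin{lem}\label{energy}
If $N\le Y\le N^{3/2}$, then $\varrho(\tau)\ll R/\lambda+\varrho_1(\tau)$ for a function $\varrho_1\ge0$ with $\int\varrho_1^2\lesssim N^2R/\lambda^2$. Consequently $\mathcal E\lesssim R^3/\lambda+N^2R/\lambda^2$.
\end{lem}

\begin{proof}
We may suppose $|\tau|\le2Y$. Then
\[
\lambda N\varrho(\tau)\ll\sum_{t'\in W}\int_{-2}^2G(t'+\tau+y)dy\ll RN+|\Phi(\tau)|,
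\]
where $\Phi(\tau)=\sum_{m\ne n}b'_{m,n}\widehat W(\phi_m-\phi_n)e(\tau(\phi_m-\phi_n))$ and $b'_{m,n}\ll1$. By Lemma \ref{spacing}, an interval of length $2/Y$ contains $\lesssim N^2/Y$ of these frequencies. Let $\Sigma=\sum_{m\ne n}|\widehat W(\phi_m-\phi_n)|^2$. Expanding one factor $\widehat W$ and applying \eqref{BI} gives $\Sigma^2\lesssim YR(N^2/Y)\Sigma$, so $\Sigma\lesssim N^2R$. Now \eqref{MV} gives $\int_{-2Y}^{2Y}|\Phi|^2\lesssim N^2\Sigma\lesssim N^4R$. This proves the first claim, and the second follows since $\int\varrho=2R^2$.
\end{proof}

\begin{lem}\label{blocks}
Let $N\le Y\le N^{8/5}$, $\Lambda=N^{3/5}$ and $R_i=\#(W\cap[i\Lambda,(i+1)\Lambda))$. For a suitable absolute constant $C_0\ge1$,
\[
\sum_{R_i>C_0\Lambda/\lambda}R_i^2\lesssim N^2/\lambda^2.
\]
\end{lem}

\begin{proof}
Take a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1,2]$ and $\hat\chi$ supported in $[-1,1]$. Let $G_0$ consist of the $O(N^2/\Lambda)$ terms of $G$ with $0<|\phi_m-\phi_n|\le1/\Lambda$. Then
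\[
\lambda NR_i\ll\int G(s)\chi(s/\Lambda-i)ds\ll\Lambda N+\int|G_0(s)|\chi(s/\Lambda-i)ds.
\]
If $R_i>C_0\Lambda/\lambda$, the term $\Lambda N$ may be dropped. Since $N/\Lambda\le N^2/Y$, Lemma \ref{spacing} shows that $G_0$ has $\lesssim N^2/Y$ frequencies in an interval of length $2/Y$. By Cauchy's inequality and \eqref{MV},
\[
\lambda^2N^2\sum_{R_i>C_0\Lambda/\lambda}R_i^2\ll\Lambda\int\frac{|G_0(s)|^2}{(1+|s|/Y)^2}ds
\lesssim\Lambda Y\cdot\frac{N^2}{\Lambda}\cdot\frac{N^2}{Y}=N^4.\qedhere
\]
\end{proof}

\begin{lem}\label{high}
If $Y=N^{7/5}$ and $N^{8/15}\le\lambda\le N^{3/5}$, then $R\lesssim N^{9/5}\lambda^{-2}$.
\end{lem}

\begin{proof}
Let $K^*(\tau)=\max_{|z|\le1}|K_1(\tau+z)|$. This even function is $O(1)$ for $|\tau|\le N/2$. Let $X\le\tau\le2X$ with $N/2\le X\le2Y$, and put $L=X/N$. By \eqref{chirp},
\[
K^*(\tau)\ll1+N^{1/2}\int_{|y|\le X/2}\Big|\sum_{L/8\le\ell\le3L}\ell^{-1/2}e\Big(\frac{(\tau+y)^2}{4N\ell}\Big)\Big|\frac{dy}{1+y^2}.
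\]
Use Minkowski's inequality, the substitution $t=(\tau+y)^2/(4X)$ and \eqref{RS1} with $a=-1$. We get $\int_X^{2X}K^{*4}\lesssim N^2L^{-2}(XL^2+L^4)\ll XN^2$. Hence $\int_{-2Y}^{2Y}K^{*4}\lesssim YN^2$.

We may assume \eqref{dual}, and discard from it the pairs with $|K_1(t-t')|\le c\lambda$, where $c>0$ is small. Lemma \ref{energy} then gives
\[
R^2\lambda\ll\int_{K^*>c\lambda}\varrho K^*\lesssim\frac R\lambda\cdot\frac{YN^2}{\lambda^3}+\Big(\frac{N^2R}{\lambda^2}\cdot\frac{YN^2}{\lambda^2}\Big)^{1/2}.
\]
Thus $R\lesssim YN^2\lambda^{-5}+N^{4/3}Y^{1/3}\lambda^{-2}\ll N^{9/5}\lambda^{-2}$.
\end{proof}

\begin{lem}\label{dilate}
Suppose that every interval $J$ with $|J|\ge1$ contains at most $A|J|^{1/2}$ points of $W$. For $1\le L\le N$, let $\mathcal D_L$ be the number of solutions of
\[
\Big|\frac{t_1-t_2}{\ell}-\frac{t_3-t_4}{\ell'}\Big|\le\frac2L,\qquad t_j\in W,\quad L\le\ell,\ell'<2L.
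\]
Then $\mathcal D_L\lesssim L^2RA\,\mathcal E^{1/2}+L^{4/3}R^{1/3}Y^{1/6}\mathcal E^{5/6}$.
\end{lem}

\begin{proof}
There are $O(L^2R^2)$ solutions with $|t_1-t_2|<16$, which is acceptable since $A\ge1$ and $\mathcal E\ge R^2$. By symmetry it remains to treat $X\le t_1-t_2<2X$, where $16\le X\le Y$. Then $X/4\le t_3-t_4\le5X$, and the logarithms of the two fractions differ by $O(1/X)$. Fix a smooth $g\ge0$ with compact support in $(0,\infty)$, equal to $1$ on $[1/4,5]$. Put $g_u(\tau)=g(\tau/X)\tau^{iu}$ and
\[
\Gamma(u)=\sum_{t,t'\in W}g_u(t-t'),\qquad Z(u)=\sum_{L\le\ell<2L}\ell^{-iu}.
\]
By Lemma \ref{DLS}, the number of these solutions is
\begin{equation}\label{mellin}
\ll\frac1X\int_{-X}^X|\Gamma(u)Z(u)|^2du,\qquad\text{while}\qquad\frac1X\int_{-X}^X|\Gamma(u)|^2du\ll\mathcal E.
\end{equation}

We need a pointwise bound for $\Gamma(u)=\int|\widehat W(\xi)|^2\hat g_u(\xi)d\xi$. Put $u_1=1+|u|\ll X$. The second derivative test and integration by parts give
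\[
\hat g_u(\xi)\ll Xu_1^{-1/2}(1+X|\xi|/u_1)^{-2}.
\]
By \eqref{MV} and the hypothesis, the integral of $|\widehat W|^2$ over an interval of length $u_1/X$ is $\ll R\min(A(u_1/X)^{1/2},1)$. Therefore
\begin{equation}\label{Gamma}
X^{-1}|\Gamma(u)|^2\ll R^2\min(A^2,X/u_1).
\end{equation}

Lemma \ref{Hux}, applied to $Z^2$, shows that the set where $u_1\asymp X_1$ and $|Z(u)|^2\ge\beta L^2$ has measure $\lesssim\beta^{-2}+X_1L^{-4}\beta^{-6}$. Where $|Z|^2\le\beta L^2$ we use the second bound in \eqref{mellin}. Elsewhere we split dyadically according to $u_1$ and $|Z|$, and use \eqref{Gamma}. The first expression in \eqref{mellin} is then
\[
\lesssim L^2\big(\beta\mathcal E+R^2A^2\beta^{-1}+R^2YL^{-4}\beta^{-5}\big).
\]
Take $\beta=RA\mathcal E^{-1/2}+(R^2YL^{-4}\mathcal E^{-1})^{1/6}$.
\end{proof}

\begin{lem}\label{middle}
Let $N^{2/5}\le\lambda\le N^{8/15}$. Suppose that a set of level $\lambda$ has $O(\Lambda/\lambda)$ points in every interval of length $\Lambda=N^{3/5}$. Then it has $\lesssim R_0:=N\lambda^{-1/2}$ points in every interval of length $Y_0:=N^{3/5}\lambda^{3/2}$.
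\end{lem}

\begin{proof}
Among the closed intervals of length $Y\in[1,Y_0]$, choose one for which $A=RY^{-1/2}$ is largest, $R$ being the number of points it contains. Translate it to $[0,Y]$ and let $W$ be the set of these points. Then $W$ satisfies the hypothesis of Lemma \ref{dilate}. We must show that
\[
A\lesssim A_0:=R_0Y_0^{-1/2}=N^{7/10}\lambda^{-5/4}.
\]
We have $R\ll\min(Y,\Lambda/\lambda)+Y/\lambda$. So if $Y\le N$ or $R\ll N/\lambda$, then $A\ll(\Lambda/\lambda)^{1/2}+N^{1/2}/\lambda\ll A_0$. We may thus assume \eqref{dual} and $N<Y\le Y_0\le N^{7/5}$.

By \eqref{chirp} there are $1\le L\le Y/N$ and $y\in\mathbb R$ such that
\[
R^2\lambda\lesssim\Big(\frac NL\Big)^{1/2}\sum_{L\le\ell<2L}\ \sum_{t'\in W}\Big|\sum_{t\in W}c_t\,e\Big(\frac{(t-t'+y)^2}{4N\ell}\Big)\Big|.
\]
Apply Cauchy's inequality and expand the square. The resulting phase is linear in $t'$, so
\[
R^3\lambda^2\lesssim N\sum_{L\le\ell<2L}\ \sum_{t_1,t_2\in W}\Big|\widehat W\Big(\frac{t_1-t_2}{2N\ell}\Big)\Big|.
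\]
Use \eqref{BI} for the families $(t_1-t_2)/(2N\ell)$ and $W$, with $X=Y/(2NL)$. Since $1/X\le2$ and $2N/Y\le2/L$, the square of the last triple sum is $\ll Y^2(NL)^{-1}R\,\mathcal D_L$. By Lemma \ref{dilate} and $L\le Y/N$,
\[
R^5\lambda^4\lesssim NY^2\mathcal D_L/L\lesssim Y^3RA\,\mathcal E^{1/2}+N^{2/3}Y^{5/2}R^{1/3}\mathcal E^{5/6}.
\]
As $R=AY^{1/2}$, this says that
\[
A^5\lambda^4\lesssim R^2\mathcal E^{1/2}+N^{2/3}R^{1/3}\mathcal E^{5/6}.
\]
Suppose $A=\Omega A_0$ with $\Omega\ge1$. Then $R\le\Omega R_0$, and $\mathcal E\lesssim\Omega^3N^3\lambda^{-5/2}$ by Lemma \ref{energy}. All three terms now contain the factor $N^{7/2}\lambda^{-9/4}$. Cancelling it leaves $\Omega^5\lesssim\Omega^{7/2}+\Omega^{17/6}$, so $\Omega\lesssim1$.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

We claim that, for $Y\le N^{8/5}$, every set $W\subset[0,Y]$ of level $\lambda$ satisfies
\begin{equation}\label{LV}
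R\lesssim N\lambda^{-1}+N^{6/5}Y^{1/2}\lambda^{-2}.
\end{equation}
If $Y\le N^{7/5}$, this follows from Lemma \ref{classical}, since $\min(\lambda^{-1},N\lambda^{-3})\le N^{1/2}\lambda^{-2}$. Let $Y>N^{7/5}$, and note that $YN^{2/5}\le N^{6/5}Y^{1/2}$. Lemma \ref{classical} again suffices if $\lambda\le N^{2/5}$ or $\lambda\ge N^{3/5}$. For $N^{8/15}\le\lambda\le N^{3/5}$, subdivide $[0,Y]$ and use Lemma \ref{high}.

In the remaining range, keep $\min(R_i,\lceil C_0\Lambda/\lambda\rceil)$ points from the $i$th block of Lemma \ref{blocks}. By Lemma \ref{middle} we have kept $R'\lesssim R_0Y/Y_0=YN^{2/5}\lambda^{-2}$ points. Points were removed from at most $R'\lambda/\Lambda$ blocks. So Cauchy's inequality and Lemma \ref{blocks} give
\begin{equation}\label{LV2}
R\lesssim R'+(R'\lambda/\Lambda)^{1/2}N/\lambda\lesssim YN^{2/5}\lambda^{-2}+Y^{1/2}N^{9/10}\lambda^{-3/2}.
\end{equation}
This proves \eqref{LV}.

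Now divide $I$ into intervals of length at most $1$, and choose a point of maximum of $|S|$ in each. These points form $O(1)$ sets that are $1$-spaced. The points with $|S|^2\le N$ contribute $O(YN^2)$ to the integral. By \eqref{LV}, those with $|S|^2\asymp\lambda N$ contribute $\lesssim N^3\lambda+N^{16/5}Y^{1/2}$. Summing over dyadic $\lambda\le\max_I|S|^2/N$ completes the proof.\qed

\medskip
For comparison, take the critical values $Y=N^{3/2}$, $\lambda=N^{1/2}$. The classical bound is $R\ll N$, the estimate of \cite{FP} gives $R\lesssim N^{11/12}$ after subdivision, and \eqref{LV2} gives $R\lesssim N^{9/10}$.

\section{Small non-zero sums of four square roots}

Fix signs $e_1,\dots,e_4$. For $v\in(0,\infty)^4$ put
\[
|v|=v_1+\dots+v_4,\qquad F(v)=|v|^{-1/2}\sum_{j=1}^4e_j\sqrt{v_j}.
\]
For large $Y$ and $\eta>0$, let $\mathcal S$ be the cone defined by
\[
\min_jv_j\ge Y^{-\eta}|v|,\qquad|F(v)|\le1/Y.
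\]
Let $\mathcal A(M)$ be the number of $v\in\mathcal S\cap\mathbb Z^4$ with $|v|\le M$ and $F(v)\ne0$.

\begin{prop}\label{P2}
For $0<\delta\le1/10$ there are $\eta,c_0>0$, depending only on $\delta$, such that $\mathcal A(M)\ll M^2Y^{-c_0}$ for $1\le M\le Y^{1/2-\delta}$.
\end{prop}

In this section $A\lessapprox B$ means $|A|\ll Y^{C\eta}B$ with $C$ independent of $\eta$, and $\eta$ is sufficiently small in terms of $\delta$. By Lemma \ref{RS}, for $1\le X\le Y$,
\begin{equation}\label{RS2}
\#\{v\in\mathbb N^4:\ |v|\ll X,\ F(v)\lessapprox X^{-2}\}\lessapprox X^2.
\end{equation}

The next lemma uses local auxiliary polynomials, in the spirit of Elkies \cite{El} and Heath-Brown \cite{HB}. The choice of a maximal disc on which the polynomial stays small is borrowed from the linearization technique of Dani and Margulis \cite{DM}.

\begin{lem}\label{cover}
Let $Y^{1/5}\le M\le Y^{1/2-\delta}$. The points $v/|v|$ with $v\in\mathcal S\cap\mathbb Z^4$ and $|v|\le M$ can be covered by $\lessapprox M^2Y^{-\delta/20}$ balls of radius $1/M$.
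\end{lem}

\begin{proof}
For $s=(s_1,s_2)$ put $s_3=1+s_1+s_2$ and $p(s)=(s_1^2,s_2^2,s_3^2,1)$, and let $\mathbf n=(0,0,1,0)$. To $v\in\mathcal S$ attach $s=s(v)$ by $s_j=e_je_4(v_j/v_4)^{1/2}$ for $j=1,2$. Then
\begin{equation}\label{param}
v/v_4=p(s)+\zeta\mathbf n,\qquad\zeta\lessapprox1/Y,\qquad|s_j|^{\pm1}\lessapprox1\quad(j=1,2,3).
\end{equation}
It suffices to cover the points $s(v)$ by $\lessapprox M^2Y^{-\delta/20}$ squares of side $1/M$. In this proof $\|\cdot\|$ is the largest modulus of a coefficient of a polynomial.

For a quadratic form $Q$ in four variables put $f_Q(s)=M^2Q(p(s))$. If $Q\ne0$, then $f_Q\ne0$. Otherwise the non-zero polynomial $Q(x^2,y^2,z^2,1)$, of degree at most four, would vanish on all eight planes $\pm x\pm y\pm z=1$.

\smallskip
{\bf Step 1.} Local coordinates. For $s$ as in \eqref{param}, the linear map
\[
g_s(z_0,z_1,z_2,z_3)=z_0Mp(s)+z_1\partial_1p(s)+z_2\partial_2p(s)+z_3M^{-1}\mathbf n
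\]
has determinant $\pm4s_1s_2$. A direct calculation gives
\[
Mp\Big(s+\frac uM\Big)=g_s\Big(1,\ u_1+\frac{u_1^2}{2s_1M},\ u_2+\frac{u_2^2}{2s_2M},\ B(u)\Big),
\]
where $B(u)=(u_1+u_2)^2-s_3u_1^2/s_1-s_3u_2^2/s_2$ has determinant $s_3/(s_1s_2)$. Write
\[
Q\circ g_s=b\,\big(z_0z_3-B(z_1,z_2)\big)+Q',
\]
where $Q'$ has no term in $z_0z_3$. As polynomials in $u$,
\begin{equation}\label{taylor}
\big\|f_Q(s+u/M)-Q'(1,u_1,u_2,B(u))\big\|\lessapprox(|b|+\|Q'\|)/M.
\end{equation}
Comparing homogeneous parts of degrees $0,\dots,4$ shows that $\|Q'\|\lessapprox\|Q'(1,u_1,u_2,B(u))\|$. Taking determinants shows that $b\lessapprox|\det Q|^{1/4}+\|Q'\|$. Since $M\ge Y^{1/5}$, these bounds and \eqref{taylor} imply
\begin{equation}\label{norm}
\|Q\circ g_s\|\lessapprox|\det Q|^{1/4}+\|f_Q(s+u/M)\|.
\end{equation}

{\bf Step 2.} The auxiliary form. Put $\kappa=Y^{-\delta/5}$, so that $\kappa^{10}\ge\max(M^2/Y,1/M)$. Let $s_*$ be one of our points $s(v)$. At $s=s_*$ the linear map $Q\mapsto(b,Q')$ of $\mathbb R^{10}$ has determinant $\lessapprox1$. By Minkowski's theorem there is $Q\ne0$ with integer coefficients such that $b\lessapprox\kappa^{-9}$ and $\|Q'\|\le\kappa$. Hence
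\[
|\det Q|^{1/4}\lessapprox\kappa^{-9},\qquad\|f_Q(s_*+u/M)\|\lessapprox\kappa.
\]
On the other hand $f_Q$ has a coefficient of modulus at least $M^2$, so it is not bounded by $1$ on the unit disc about $s_*$. Thus there is a disc $\mathcal B$ about $s_*$, of radius $r\le1$, with $\max_{\mathcal B}|f_Q|=1/2$. Since $\deg f_Q\le4$, we have $(rM)^{-1}\lessapprox\kappa^{1/4}$.

Let $v\in\mathcal S\cap\mathbb Z^4$, $|v|\le M$ and $s=s(v)\in\mathcal B$. By Markov's inequality $\|f_Q(s+u/M)\|\ll1$, so $\|Q\circ g_s\|\lessapprox\kappa^{-9}$ by \eqref{norm}. Now $M^2\zeta\lessapprox\kappa^{10}$ and
\[
(M/v_4)^2Q(v)=(Q\circ g_s)(1,0,0,M^2\zeta),
\]
so $(M/v_4)^2Q(v)-f_Q(s)\lessapprox\kappa$. The integer $Q(v)$ therefore has modulus less than $1$ and vanishes. It follows that $f_Q(s)\lessapprox\kappa$.

\smallskip
{\bf Step 3.} The covering. By the Remez inequality \cite{BG}, the part of $\mathcal B$ where $|f_Q|\le\kappa Y^{C\eta}$ has area $\lessapprox r^2\kappa^{1/4}$. Its boundary lies on an algebraic curve of bounded degree, and so meets $O(rM)$ squares of a grid of side $1/M$. Hence the points $s(v)$ in $\mathcal B$ lie in $\lessapprox(rM)^2\kappa^{1/4}$ squares.

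Now select discs successively, each time taking a largest one whose centre is not yet covered. The selected discs cover all the $s(v)$. The concentric discs of half the radius are disjoint, so $\sum r^2\lessapprox1$. In total we have used $\lessapprox M^2\kappa^{1/4}$ squares.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
By Lemma \ref{alg}, $\mathcal A(M)=0$ for $M\le Y^{1/5}$. For larger $M$ we consider the points counted by $\mathcal A(M)$ with $|v|>M/2$. Put $\omega=Y^{-\delta/100}$, and partition the hyperplane $|v|=1$ into cubes of side $\omega/M$, called cells. We assign $v$ to the cell containing $v/|v|$. By Lemma \ref{cover},
\begin{equation}\label{occ}
\text{the number of occupied cells is }\lessapprox\omega^{-3}M^2Y^{-\delta/20}=\omega^2M^2.
\end{equation}
We shall use two further facts. On the convex set $|v|=1$, $\min v_j\ge Y^{-\eta}/2$, the second derivatives of $F$ are $\lessapprox1$. Also, by \eqref{param}, the part of $\mathcal S\cap\{|v|=1\}$ in a ball of radius $r\gg\omega/M$ meets $\lessapprox(rM/\omega)^2$ cells.

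\smallskip
{\bf Case 1.} The $m$ points of a cell span a space of dimension at least three. Choose among them a basis $w_1,w_2,\dots$ of this space of maximal volume. All the points then have coordinates in $[-1,1]$ with respect to it. As $v$ runs over the points, the sums
\[
v+k_1w_1+k_2w_2+k_3w_3,\qquad k_i\in\mathbb Z,\quad0\le k_i\le1/\omega,
\]
therefore take $\gg m\omega^{-3}$ distinct values. These have size $O(M/\omega)$ and belong to the same cell. By Taylor's formula they satisfy $F\lessapprox1/Y+(\omega/M)^2\ll(\omega/M)^2$. Hence \eqref{RS2} shows that all such cells together contain $\lessapprox\omega M^2$ points.

\smallskip
In any other cell the points $v/|v|$ lie on a line. The set $\mathcal S$ is semi-algebraic of bounded complexity, so it meets this line in $O(1)$ intervals. We split the points of the cell into $O(1)$ classes accordingly.

\smallskip
{\bf Case 2.} The class lies on one ray. If it has $\asymp m$ points, the primitive vector of the ray has size $O(M/m)$. By \eqref{RS2} and \eqref{occ} there are $\lessapprox\min(M^2/m^2,\omega^2M^2)\le\omega M^2/m$ such classes. They contribute $\lessapprox\omega M^2$.

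\smallskip
{\bf Case 3.} The class spans a plane. Let $w_1,w_2$ be members with the two extreme directions, and put $x_i=w_i/|w_i|$. The segment $[x_1,x_2]$ lies in $\mathcal S$ and in the cell. Every member is $\alpha_1w_1+\alpha_2w_2$ with $0\le\alpha_i\le2$. Let $\mu_1\le\mu_2\le1$ be the successive minima, for the maximum norm, of the lattice
\[
\{(\alpha_1,\alpha_2)\in\mathbb R^2:\alpha_1w_1+\alpha_2w_2\in\mathbb Z^4\}.
\]
Then $\mu_1\gg1/M$, and the class has $O((\mu_1\mu_2)^{-1})$ members. Restrict $\mu_1,\mu_2$ to dyadic ranges, and let $\nu$ be the number of such classes. We show that, with an absolute constant $C_1$,
\begin{equation}\label{nu}
\nu\lessapprox\mu_1^2M^2,\qquad\nu\ll\mathcal A(C_1\mu_2M).
\end{equation}

A shortest lattice vector gives a non-zero integer vector $w=Dx_1+\beta(x_2-x_1)$ with $D,\beta\ll\mu_1M$. Here $D$ is the sum of the coordinates of $w$, so it is an integer. As $\beta(x_2-x_1)=O(\mu_1\omega)$, we have $D\ne0$, and we may take $D\ge1$. The point $w/D$ lies within $O(\mu_1\omega/D)$ of $x_1$. Extrapolating $F$ linearly from $x_1$ and $x_2$, we get
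\[
F(w)\lessapprox\frac{1+|\beta|/D}{Y}+\Big(1+\frac{|\beta|}{D}\Big)^2\frac{\omega^2}{M^2}\ll D^{-2}.
\]
By \eqref{RS2} there are $\lessapprox D^2$ possible $w$ with $D$ in a dyadic range. Each arises from $\lessapprox(\mu_1M/D)^2$ cells. This proves the first bound in \eqref{nu}.

On $[x_1,x_2]$ the function $F$ is analytic, algebraic of bounded degree, and non-zero at $x_1$. So it has $O(1)$ zeros there. The lattice has covering radius at most $\mu_2$, so it contains a point with $0<\alpha_i\ll\mu_2$ that avoids the corresponding directions. This gives a point counted by $\mathcal A(C_1\mu_2M)$ in the same cell, and proves the second bound.

If $\mu_2\ge\omega^{1/2}$, take the geometric mean of \eqref{occ} and the first bound in \eqref{nu}. This gives $\nu/(\mu_1\mu_2)\lessapprox\omega^{1/2}M^2$. If $\mu_2<\omega^{1/2}$, the geometric mean of the two bounds in \eqref{nu} gives $\nu/(\mu_1\mu_2)\lessapprox M\mu_2^{-1}\mathcal A(C_1\mu_2M)^{1/2}$.

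\smallskip
Put $a(M)=\sup_{0<X\le M}\mathcal A(X)/X^2$. The three cases, summed over dyadic ranges of $|v|$, give
\[
a(M)\lessapprox\omega^{1/2}+a(C_1\omega^{1/2}M)^{1/2}.
\]
After $O(1/\delta)$ iterations the argument of $a$ is below $Y^{1/5}$, where $a$ vanishes. Thus $a(M)\lessapprox Y^{-2c_0}$ with $c_0>0$ independent of $\eta$. Taking $\eta$ small completes the proof.
\end{proof}

\section{Proofs of Theorems 1 and 2}

Let $1\le U\ll T^{1/2}\ll H\le T$; this is implied by \eqref{hyp}. Put
\[
N_0=\frac T{U^2},\qquad D(x)=\Delta(x+U)-\Delta(x),\qquad\|f\|^4=\frac1H\int_T^{T+H}|f(x)|^4dx.
\]
Let $N$ run over the numbers $2^j$ with $j\ge-1$. Fix a smooth $w\ge0$, supported in $[1,2]$, such that $\sum_Nw(\sqrt{n/N})=1$ for $n\ge1$. Define
\[
\Delta_N(x)=\frac{x^{1/4}}{\pi\sqrt2}\sum_nw\big(\sqrt{n/N}\big)\frac{d(n)}{n^{3/4}}\cos\Big(4\pi\sqrt{nx}-\frac\pi4\Big)
\]
and $D_N(x)=\Delta_N(x+U)-\Delta_N(x)$. By Lemma \ref{vor} and partial summation,
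\begin{equation}\label{decomp}
D(x)=\sum_{N\le T}D_N(x)+O(T^\eps)\qquad(T\le x\le2T).
\end{equation}

\subsection{Estimate of $D_N$ and proof of Theorem 2}

We shall prove that, for $N\le T$,
\begin{equation}\label{DN}
\|D_N\|^4\ll T^\eps\Big(U^2\min\Big(\frac N{N_0},\frac{N_0}N\Big)+\frac{T^{14/11}}{H^{6/11}}+\frac{T^{1+2\theta}}H\Big).
\end{equation}
Theorem \ref{T2} follows at once from \eqref{decomp} and \eqref{DN}.

For $k=0,1$ put $w_k(\phi)=\phi^kw(\phi)$ and $S_k(t)=\sum_nw_k(\phi_n)\phi_n^{-3/2}d(n)e(t\phi_n)$, where $\phi_n=\sqrt{n/N}$. Let
\[
B_N(x)=T^{1/4}N^{-3/4}\big(|S_0(2\sqrt{Nx})|+|S_1(2\sqrt{Nx})|\big).
\]
For $T\le x\le3T$ we have $\Delta_N(x)\ll B_N(x)$ and $U\Delta_N'(x)\ll(N/N_0)^{1/2}B_N(x)$. Hence
\begin{equation}\label{DB}
\|D_N\|^4\ll\min\big(1,(N/N_0)^2\big)\max_{0\le u\le U}\|B_N(\cdot+u)\|^4.
\end{equation}

We first bound $B_N$ pointwise. By \eqref{theta} and Lemma \ref{vor}, the sum
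\[
\Psi(s)=\sum_{n\le4T}d(n)n^{-3/4}\cos(2\pi s\sqrt n-\pi/4)
\]
is $O(T^{\theta-1/4+\eps})$ for $\sqrt T\le s\le4\sqrt T$. It is $O(T)$ everywhere. Moreover
\[
\int\Psi(s+y/\sqrt N)\,\hat w_k(y)\,dy=\tfrac12e(-1/8)N^{-3/4}S_k(s\sqrt N).
\]
As $\hat w_k$ decays rapidly, $B_N(x)\ll T^{\theta+\eps}$ for $T\le x\le3T$.

When $x$ runs over an interval of length $H$, the variable $2\sqrt{Nx}$ runs over one of length $Y\asymp H(N/T)^{1/2}\gg1$. So \eqref{RS1} and Proposition \ref{P1} give
\[
\|B_N(\cdot+u)\|^4\ll T^\eps\Big(\frac TN+\min\Big(\frac{T^{3/2}N^{1/2}}H,\frac{T^{5/4}}{H^{1/2}N^{1/20}}\Big)+\frac{T^{1+2\theta}}H\Big).
\]
Since $\min(a,b)\le a^{1/11}b^{10/11}$, the minimum is at most $T^{14/11}H^{-6/11}$. With \eqref{DB} this proves \eqref{DN}.

\subsection{Reduction to the terms with $n$ near $N_0$}

Assume \eqref{hyp}, with $\delta\le1$ as we may. Let $\eta>0$ be small in terms of $\delta$. The last two terms in the bracket of \eqref{DN} are $O(U^2T^{-2\delta/11})$. Put
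\[
b(n)=\sum_{N_0T^{-\eta}\le N\le N_0T^\eta}w\big(\sqrt{n/N}\big),\qquad h_n(x)=\sin\frac{\pi U\sqrt n}{\sqrt x},
\]
and let $t=t(x)=\sqrt{x+U}+\sqrt x$. The difference of the two cosines in $D_N(x)$ is $-2\sin(2\pi U\sqrt n/t)\sin(2\pi t\sqrt n-\pi/4)$. In the terms selected by $b(n)$ we may replace $(x+U)^{1/4}$ by $x^{1/4}$, and $\sin(2\pi U\sqrt n/t)$ by $h_n(x)$, with total error $O(1)$. So the function
\[
P(x)=-\frac{\sqrt2}\pi x^{1/4}\sum_n\frac{b(n)d(n)}{n^{3/4}}h_n(x)\sin\Big(2\pi t\sqrt n-\frac\pi4\Big)
\]
satisfies $\|D-P\|\ll U^{1/2}T^{-\eta/4+\eps}$, by \eqref{decomp} and \eqref{DN}. Since $\|D\|\ll U^{1/2}T^\eps$,
\begin{equation}\label{DP}
\int_T^{T+H}D^4(x)dx=\int_T^{T+H}P^4(x)dx+O(HU^2T^{-\eta/4+\eps}).
\end{equation}

\subsection{Evaluation of the integral $\int_T^{T+H}P^4(x)dx$}

Writing $\alpha=\sum e_j\sqrt{n_j}$, we have
\[
P^4(x)=\frac{x}{4\pi^4}\sum_{e_j=\pm1}\ \sum_{n_1,\dots,n_4}e\Big(t\alpha-\frac{e_1+\dots+e_4}8\Big)\prod_{j=1}^4\frac{e_jb(n_j)d(n_j)h_{n_j}(x)}{n_j^{3/4}}.
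\]

Consider first the terms with $\alpha\ne0$. The amplitude of each term and its total variation are $\ll T^{O(\eta)}U^2N_0^{-2}$. Put $v=(n_1,\dots,n_4)$ and $Y_1=H/U=H(N_0/T)^{1/2}$, and let $F$ be as in Section 5. By the first derivative test, the integral of the term is
\begin{equation}\label{term}
\ll T^{O(\eta)}HU^2N_0^{-2}\min\Big(1,\frac1{Y_1|F(v)|}\Big).
\end{equation}
The third condition in \eqref{hyp} says that $Y_1\ge T^{\delta/3}N_0^{7/3}$. Put $Y=Y_1T^{-\delta/6}$, so that $T^{\delta/6}N_0^2\ll Y\le T$. Then
\[
|v|\le16N_0T^\eta\le Y^{1/2-\delta/20},\qquad\min_jn_j\gg T^{-2\eta}|v|.
\]
For small $\eta$, Proposition \ref{P2} applies with $\delta/20$ in place of $\delta$. It shows that $\ll T^{O(\eta)}N_0^2Y^{-c_0}$ quadruples have $0<|F(v)|\le1/Y$. For dyadic $K\ge1$, Lemma \ref{RS} shows that $\ll T^{O(\eta)}KN_0^2$ quadruples have $|F(v)|\asymp K/Y$. By \eqref{term}, the terms with $\alpha\ne0$ contribute
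\[
\ll T^{O(\eta)}HU^2\big(Y^{-c_0}+T^{-\delta/6}\big)\ll HU^2T^{-\eta},
\]
provided that $\eta$ is small enough.

Now let $\alpha=0$. The signs cannot all be equal. The terms with $\sum e_j=2$ cancel those with $\sum e_j=-2$, because $e(-1/4)+e(1/4)=0$. The six remaining choices of signs give the main term of \eqref{main1}, with the extra factor $\prod b(n_j)$.

To remove this factor, note that $h_n(x)\ll\min(1,(n/N_0)^{1/2})$. By the last part of Lemma \ref{RS}, the terms of the series in \eqref{main1} with $n_j\asymp N_j$ have total modulus
\[
\ll HU^2\prod_{j=1}^4N_j^\eps\min\Big(\frac{N_j}{N_0},\frac{N_0}{N_j}\Big)^{1/4}.
\]
So the series converges absolutely. We have $0\le b(n)\le1$, with $b(n)=1$ for $4N_0T^{-\eta}\le n\le N_0T^\eta$. Hence the factor may be removed with error $O(HU^2T^{-\eta/4+\eps})$. Together with \eqref{DP}, this proves \eqref{main1} with $c=\eta/5$.

\subsection{Proof of \eqref{main2} and Corollary 1}

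The two families $n_1=n_3$, $n_2=n_4$ and $n_1=n_4$, $n_2=n_3$, counted separately, contribute $3\int_T^{T+H}\sigma^4(x)dx$ to \eqref{main1}. By Lemma \ref{alg}, their overlap and all other solutions have $n_j=qm_j^2$ with $m_1+m_2=m_3+m_4$. We use $h_n(x)\ll(n/N_0)^{3/8-\eps}$. These terms then contribute
\[
\ll HTN_0^{-3/2+4\eps}\sum_qq^{-3/2}\sum_{m_1+m_2=m_3+m_4}(m_1m_2m_3m_4)^{-3/4-\eps}.
\]
The inner sum converges by Young's inequality, since $(m^{-3/4-\eps})\in\ell^{4/3}$. As $T=U^2N_0$, we obtain \eqref{main2}.

Finally let $N_0\to\infty$. Apply partial summation to \eqref{sigma}, using $\sum_{n\le y}d^2(n)=(\pi^{-2}+o(1))y\log^3y$ and
\[
\int_0^\infty y^{-3/2}\sin^2\big(\pi U\sqrt{y/x}\big)dy=\pi^2Ux^{-1/2}.
\]
We get $\sigma^2(x)=(\pi^{-2}+o(1))U\log^3N_0$ uniformly for $T\le x\le2T$. Corollary \ref{C1} now follows from \eqref{main2}.

\section{Proof of Theorem 3}

Following Ivi\'c \cite{I2}, we compare $E(t)$ with Jutila's function
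\[
\Delta^*(x)=-\Delta(x)+2\Delta(2x)-\tfrac12\Delta(4x).
\]
It satisfies \eqref{theta}, and also Lemma \ref{vor} with $(-1)^nd(n)$ in place of $d(n)$; see \cite[(15.68)]{I1}. By Lemma \ref{alg}, $n_1+\dots+n_4$ is even whenever $\sqrt{n_1}+\sqrt{n_2}=\sqrt{n_3}+\sqrt{n_4}$. So Section 6 proves \eqref{main1} and Theorem \ref{T2} for $\Delta^*$ as well, with the same main term.

The hypotheses of Theorem \ref{T3} give $U\ge T^{3/8}$, and hence $H^3U^{11}=(HU^2)^3U^5\ge T^{57/8}$. Also $1+2\theta<7/4$. Thus \eqref{hyp} holds for $T/2\pi$, $H/2\pi$, $U/2\pi$, with $1/20$ in place of $\delta$. Put
\[
D^*(t)=2\pi\Delta^*\Big(\frac{t+U}{2\pi}\Big)-2\pi\Delta^*\Big(\frac t{2\pi}\Big).
\]
A change of variable shows that $\int_T^{T+H}D^*(t)^4dt$ satisfies the formula of Theorem \ref{T3}, and that $\|D^*\|\ll U^{1/2}T^\eps$.

For $E^*(t)=E(t)-2\pi\Delta^*(t/2\pi)$, Ivi\'c \cite[(1.5)]{I2} gives
\[
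\int_0^TE^*(t)^4dt\ll T^{7/4+\eps}.
\]
Therefore
\[
\|E(\cdot+U)-E-D^*\|^4\ll T^{7/4+\eps}H^{-1}\le U^2T^{-\delta+\eps},
\]
and Theorem \ref{T3} follows from Minkowski's inequality.

\end{document}
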